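\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\def\t{\otimes}
\def\DD{\Delta}
\def\kk{\kappa}
\def\HH{{\mathcal{H}}}
\def\Prim{\mathrm{Prim}\,}
\def\Id{\mathrm{Id}}
\def\Hom{\mathrm{Hom}}
\def\Bi{B_{\infty}}
\def\un{\mathbf{1}}
\def\Mt{\widetilde{M}}
\def\mt{\widetilde{\mu}}

\begin{document}

\title[The structure theorem for cofree Hopf algebras]{A short proof of the structure theorem\\ for cofree Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 16T10, 16T15, 18M70.}
\keywords{Cofree Hopf algebra, unital infinitesimal bialgebra, 2-associative algebra, $\Bi$-algebra, convolution, Boolean cumulant}

\begin{abstract}
Loday and Ronco have shown that cofree Hopf algebras are the bialgebras underlying connected 2-associative bialgebras, and that the latter are the enveloping algebras of $\Bi$-algebras. We deduce their theorem, over any field, from a single identity in a convolution algebra. It shows that a map $g$ into a unital infinitesimal bialgebra is a coalgebra morphism exactly when $\un-g^{-1}$ takes primitive values. All the other steps follow from the naturality of $g\mapsto \un-g^{-1}$.
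\end{abstract}

\maketitle

\section*{Introduction}
In characteristic zero, the theorems of Cartier-Milnor-Moore and Poincar\'e-Birkhoff-Witt recover a connected cocommutative Hopf algebra from the Lie algebra of its primitive elements. Loday and Ronco \cite[Theorem 4.2]{LR} found a non-cocommutative counterpart. Lie algebras give way to $\Bi$-algebras, and the enveloping algebra, now denoted $U2$, carries two associative products.
\medskip

\noindent{\bf Theorem.} {\it For a bialgebra $\HH$ over an arbitrary field, each of these conditions implies the other two:

\noindent (a) a second product makes $\HH$ a connected 2-associative bialgebra,

\noindent (b) a second product makes $\HH$ a 2-associative bialgebra isomorphic to $U2(\Prim\HH)$,

\noindent (c) the coalgebra $\HH$ is a cofree connected coalgebra.}
\medskip

The purpose of this note is to give a proof which contains only one computation. To a linear map $g$ from a connected coalgebra to an algebra, with $g(1)=1$, we attach its \emph{cumulant}
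$$\kk(g):=\un-g^{-1},$$
where the unit and the inverse refer to convolution. A map is determined by its cumulant, and $\kk$ is natural in the source and in the target. The computation consists in applying the coproduct to the equality $g\star g^{-1}=\un$, and its outcome is the following criterion.
\medskip

\noindent{\bf Proposition.} {\it If the target of $g$ is a unital infinitesimal bialgebra, then $g$ is a coalgebra morphism if and only if $\kk(g)$ takes primitive values.}
\medskip

The projection onto the primitive part, the operations of a $\Bi$-algebra and the operations used to define $U2$ are all cumulants. So the identities between them which the theorem requires are instances of naturality.

The two halves of the original proof have been revisited separately. For the cofreeness of connected unital infinitesimal bialgebras, see Foissy \cite{F}, Foissy and Patras \cite{FP}, and, for species, Aguiar and Mahajan \cite[Chapter 13]{AM}. For the enveloping algebra, the closest work is that of G\'alvez-Carrillo, Ronco and Tonks \cite{GRT}. From them we take the idea of identifying $U2(R)$ with the tensor module by a universal property, and of transporting the coproduct afterwards. The criterion is modelled on the classical fact that an element is group-like when its logarithm is primitive. That the geometric series should replace the logarithm is already pointed out in \cite[2.7]{LR}, and exponential-logarithm correspondences of this kind are developed for species in \cite{AM}. Our computation is akin to Voiculescu's description of invertible corepresentations as resolvents \cite[Proposition 1.4]{V}. What we offer is the reduction of the whole theorem to this computation. No result from these references is used in the proof.

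Section 1 introduces cumulants. Section 2 contains the criterion and its application to cofreeness. In section 3 we determine $U2(R)$, and in section 4 we prove the theorem. Section 5 compares the argument with the earlier ones.
\medskip

\noindent{\bf Notation.} We work over a field $K$ of any characteristic, with no assumption of grading or of finite dimension. Algebras are associative and unital, coalgebras are coassociative with counit $c$, and morphisms respect units, resp.~counits. Tensor products of algebras and of coalgebras have their usual structure. The exponent $-1$ always denotes an inverse for convolution.

\section{Connected coalgebra and cumulant}\label{S:cumulant}
We define the cumulant of a map and record its two formal properties.

\subsection{Connected coalgebra}\label{connected}
Let $C$ be a coalgebra with a chosen element $1$ satisfying $\DD(1)=1\t 1$ and $c(1)=1$. Morphisms of such coalgebras are understood to preserve $1$. The \emph{primitive part} $\Prim C$ is the space of all $x$ with $\DD(x)=x\t 1+1\t x$. Put $F_0C:=K1$ and
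$$F_rC:=\{x\in C\mid \DD(x)-x\t 1-1\t x\in F_{r-1}C\t F_{r-1}C\}.$$
One calls $C$ \emph{connected} when it is the union of the $F_rC$ (cf.~\cite[Appendix B]{Q}). An $\mathbb{N}$-graded coalgebra whose degree zero part is $K1$ is connected, since its elements of degree at most $r$ lie in $F_rC$.

\subsection{Convolution and cumulant}\label{convolution}
Let $C$ be a connected coalgebra and $(A,\cdot)$ an algebra. Then $\Hom(C,A)$ is an algebra under \emph{convolution}:
$$(h\star k)(x):=\sum h(x_{(1)})\cdot k(x_{(2)}),\qquad \un(x):=c(x)1,$$
where $\DD(x)=\sum x_{(1)}\t x_{(2)}$. If $f(1)=0$, then $f^{\star n}$ vanishes on $F_rC$ for $n>r$. This is clear for $r=0$, and passes from $r-1$ to $r$ because $\DD(x)\in x\t 1+F_{r-1}C\t C$ for $x\in F_rC$. Hence $\sum_{n\geq 0}f^{\star n}$ is a finite sum on each element, and it is the inverse of $\un-f$.

In particular any $g\in\Hom(C,A)$ with $g(1)=1$ is invertible. Its \emph{cumulant} is
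$$\kk(g):=\un-g^{-1}.$$
The name comes from the Boolean cumulants of \cite{SW}, which are obtained from moments by the same formula.

\begin{lemma}\label{lemma:cumulant}
{\rm (a)} The map $\kk$ is a bijection from $\{g\mid g(1)=1\}$ onto $\{f\mid f(1)=0\}$. The map with cumulant $f$ is $\sum_{n\geq 0}f^{\star n}$.

\noindent{\rm (b)} If $\alpha:A\to A'$ is a morphism of algebras and $\gamma:C'\to C$ is a morphism of connected coalgebras, then
$$\kk(\alpha\circ g\circ\gamma)=\alpha\circ\kk(g)\circ\gamma .$$
\end{lemma}

\begin{proof}
(a) The equations $f=\un-g^{-1}$ and $g=(\un-f)^{-1}$ are equivalent.

\noindent (b) The map $h\mapsto\alpha\circ h\circ\gamma$ is a morphism of convolution algebras, so it preserves $\un$ and inverses.
\end{proof}

\subsection{The tensor module}\label{tensor}
We regard $T(V):=\bigoplus_{n\geq 0}V^{\t n}$ both as an algebra, under concatenation of words, and as a connected coalgebra, under deconcatenation:
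$$\DD(v_1\ldots v_n)=\sum_{i=0}^{n}v_1\ldots v_i\t v_{i+1}\ldots v_n .$$
Its primitive part is $V$. A linear map $f$ from $V$ to an algebra $A$ extends uniquely to an algebra morphism $\hat f:T(V)\to A$. A linear map $f:V\to W$, applied letter by letter, gives a morphism of algebras and of coalgebras $Tf:T(V)\to T(W)$.

Let $\pi:T(V)\to T(V)$ be the projection onto $V$. Then $\pi^{\star n}$ is the projection onto $V^{\t n}$. Therefore $\Id=\sum_{n\geq 0}\pi^{\star n}$, that is,
\begin{equation}\label{pi}
\kk(\Id_{T(V)})=\pi .
\end{equation}

\section{Unital infinitesimal bialgebra}\label{S:infinitesimal}
We prove the criterion, and deduce that a connected unital infinitesimal bialgebra is a tensor module.

\subsection{Definition}\label{def:ui}
A \emph{unital infinitesimal bialgebra} is a nonzero algebra $(\HH,\cdot)$ which is also a coalgebra, in such a way that
\begin{equation}\label{ui}
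\DD(x\cdot y)=(x\t 1)\cdot\DD(y)+\DD(x)\cdot(1\t y)-x\t y .
\end{equation}
Taking $x=y=1$ gives $\DD(1)=1\t 1$, whence $c(1)=1$.

The tensor module is an example. Indeed a cut of the word $xy$ is a cut of $y$ or a cut of $x$, and only the cut between $x$ and $y$ is of both kinds.

\begin{prop}\label{prop:criterion}
Let $\HH$ be a unital infinitesimal bialgebra, $C$ a connected coalgebra, and $g:C\to\HH$ a linear map with $g(1)=1$. Then $g$ is a coalgebra morphism if and only if $\kk(g)$ takes its values in $\Prim\HH$.
\end{prop}

\begin{proof}
For $h:C\to\HH$ put $h_1(x):=h(x)\t 1$ and $h_2(x):=1\t h(x)$, and abbreviate $\DD\circ h$ to $\DD h$. Both $h\mapsto h_1$ and $h\mapsto h_2$ are algebra morphisms into $\Hom(C,\HH\t\HH)$, and $h_1\star k_2=(h\t k)\circ\DD$. Relation (\ref{ui}), applied to each product $h(x_{(1)})\cdot k(x_{(2)})$, gives
$$\DD(h\star k)=h_1\star(\DD k-k_2)+(\DD h)\star k_2 .$$
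Let $f:=\kk(g)$, and take $h=g$ and $k=g^{-1}=\un-f$. Since $\DD\un=\un$, we get
$$\un=g_1\star(f_2-\DD f)+(\DD g)\star g_2^{-1}.$$
Write the left side as $g_1\star(\un-f_1)$ and multiply on the right by $g_2$. The result is
\begin{equation}\label{key}
\DD g-g_1\star g_2\;=\;g_1\star(\DD f-f_1-f_2)\star g_2 .
\end{equation}
As $g_1$ and $g_2$ are invertible, $\DD\circ g=(g\t g)\circ\DD$ holds if and only if $\DD f=f_1+f_2$, that is, if and only if $f$ has primitive values.

In this case $g$ also respects the counit. Indeed, composing with $c\t c$ shows that $c\circ g$ is an idempotent of $\Hom(C,K)$. It is invertible since it sends $1$ to $1$, so it is the unit $c$.
\end{proof}

\begin{cor}\label{cor:tensor}
{\rm (a)} Let $C$ be a connected coalgebra. A coalgebra morphism $\gamma:C\to T(V)$ has cumulant $\pi\circ\gamma$, and $\gamma\mapsto\pi\circ\gamma$ is a bijection from these morphisms onto the linear maps $C\to V$ which vanish at $1$.

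\noindent{\rm (b)} Let $\HH$ be a unital infinitesimal bialgebra. An algebra morphism $\alpha:T(V)\to\HH$ with $\alpha(V)\subset\Prim\HH$ is a coalgebra morphism.
\end{cor}

\begin{proof}
By (\ref{pi}) and Lemma \ref{lemma:cumulant}(b) we have $\kk(\gamma)=\pi\circ\gamma$ and $\kk(\alpha)=\alpha\circ\pi$. Both claims now follow from Proposition \ref{prop:criterion} and the bijectivity of $\kk$.
\end{proof}

Item (a) is the familiar universal property of the tensor coalgebra. Accordingly, as in \cite[1.3]{LR}, a bialgebra $\HH$ is said to be \emph{cofree among connected coalgebras} when its underlying coalgebra is isomorphic to $T(\Prim\HH)$.

\begin{thm}\label{thm:infinitesimal}
Let $\HH$ be a connected unital infinitesimal bialgebra and let $V:=\Prim\HH$. The algebra morphism $F:T(V)\to\HH$ which is the identity on $V$ is an isomorphism of algebras and of coalgebras.
\end{thm}

\begin{proof}
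By Corollary \ref{cor:tensor}(b), $F$ is a coalgebra morphism. By Proposition \ref{prop:criterion}, $e:=\kk(\Id_\HH)$ takes its values in $V$. We view $V$ as a subspace of both $\HH$ and $T(V)$, and we let $G:\HH\to T(V)$ be the map with cumulant $e$.

Since $F$ is a morphism of coalgebras and of algebras, Lemma \ref{lemma:cumulant}(b) computes its cumulant in two ways:
$$e\circ F=\kk(F)=F\circ\pi=\pi .$$
The same lemma gives
$$\kk(F\circ G)=F\circ e=e=\kk(\Id_\HH),\qquad \kk(G\circ F)=e\circ F=\pi=\kk(\Id_{T(V)}).$$
As $\kk$ is injective, both composites are identities.
\end{proof}

This is Theorem 2.6 of \cite{LR}, and the maps $e$, $F$, $G$ are the ones introduced there.

\section{$\Bi$-algebra and 2-associative algebra}\label{S:envelope}
We express the operations of \cite{LR} as cumulants, and we read off the enveloping algebra. When two products $*$ and $\cdot$ are present, convolution is always formed with $\cdot$, which on a tensor module is concatenation.

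\subsection{$\Bi$-algebra}\label{def:B}
Let $R$ be a vector space. A family of operations $M_{pq}:R^{\t p}\t R^{\t q}\to R$, $p,q\geq 0$, with $M_{00}=0$, amounts to a linear map $M:T(R)\t T(R)\to R$ which vanishes at $1\t 1$. Let
$$\mu:=\sum_{k\geq 0}M^{\star k}:\ T(R)\t T(R)\to T(R)$$
be the map with cumulant $M$, and write $x*y:=\mu(x\t y)$. Explicitly, $M^{\star k}(x\t y)$ is the sum of the words $M(x_1\t y_1)\ldots M(x_k\t y_k)$ over all factorizations $x=x_1\ldots x_k$ and $y=y_1\ldots y_k$ into possibly empty words. One calls $(R,M)$ a \emph{$\Bi$-algebra} if
\begin{align}
M(x\t 1)&=\pi(x)=M(1\t x) &&\text{for all words } x,\label{unit}\\
M((x*y)\t z)&=M(x\t(y*z)) &&\text{for all nonempty words } x,y,z.\label{assoc}
\end{align}
This is Definition 1.5 of \cite{LR}: condition (\ref{unit}) prescribes the $M_{n0}$ and $M_{0n}$, and (\ref{assoc}) for words of lengths $i,j,k$ is the relation called $\mathcal{R}_{ijk}$ there. The next statement is standard, and is often taken as the definition (cf.~\cite[5.2]{GJ}).

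\begin{lemma}\label{lemma:B}
The assignment $M\mapsto\mu$ is a bijection from the $\Bi$-structures on $R$ onto the products with unit $1$ which make the coalgebra $T(R)$ a bialgebra.
\end{lemma}

\begin{proof}
Such a product is a coalgebra morphism $T(R)^{\t 2}\to T(R)$ which is associative and has unit $1$. We use Corollary \ref{cor:tensor}(a) three times. For $C=T(R)^{\t 2}$, it matches the coalgebra morphisms $\mu$ with the maps $M=\pi\circ\mu$. For $C=T(R)$, it shows that the coalgebra morphisms $x\mapsto x*1$ and $x\mapsto 1*x$ are the identity exactly when (\ref{unit}) holds. For $C=T(R)^{\t 3}$, it shows that $\mu$ is associative exactly when $\pi((x*y)*z)=\pi(x*(y*z))$ for all words. Once $1$ is a unit only nonempty words matter, and this is (\ref{assoc}).
\end{proof}

\subsection{2-associative algebra and bialgebra}\label{def:2as}
A \emph{2-associative algebra} $(A,*,\cdot)$ has two algebra structures with a common unit. It is a \emph{2-associative bialgebra} if it has a coproduct $\DD$ for which $(A,*,\DD)$ is a bialgebra and $(A,\cdot,\DD)$ is a unital infinitesimal bialgebra. For instance, if $R$ is a $\Bi$-algebra, then $T(R)$ is a connected 2-associative bialgebra, by \ref{def:ui} and Lemma \ref{lemma:B}.

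Let $A$ be a 2-associative algebra, and let $\nu:T(A)\to(A,\cdot)$ be the algebra morphism extending $\Id_A$. Define two maps $T(A)\t T(A)\to A$ by
$$\mt(x\t y):=\nu(x)*\nu(y),\qquad \Mt:=\kk(\mt).$$
The components $\Mt_{pq}$ are the operations of \cite[3.3]{LR}. Indeed, Lemma \ref{lemma:cumulant}(b) gives $\Mt(x\t 1)=\Mt(1\t x)=\kk(\nu)(x)=\pi(x)$, and for nonempty words the equality $\mt=\sum_k\Mt^{\star k}$ reads
$$\Mt(x\t y)=\nu(x)*\nu(y)-\sum_{k\geq 2}\Mt^{\star k}(x\t y),$$
which is their defining recursion. For example $\Mt_{11}(u,v)=u*v-u\cdot v-v\cdot u$.

\subsection{Enveloping 2-associative algebra}\label{def:U2}
Let $R$ be a $\Bi$-algebra and $A$ a 2-associative algebra. We call a linear map $f:R\to A$ \emph{compatible} if it carries each $M_{pq}$ to $\Mt_{pq}$, that is, if
$$f\circ M=\Mt\circ(Tf\t Tf).$$
The 2-associative algebra $U2(R)$ of \cite[3.6]{LR} is generated by the vector space $R$, subject to the relations $M(x\t y)=\Mt(x\t y)$ for all words $x,y$ with letters in $R$. Let $j:R\to U2(R)$ be the canonical map. The $\Mt_{pq}$ are polynomials in the two products, so they commute with 2-associative morphisms. Hence $\phi\mapsto\phi\circ j$ is a bijection from the 2-associative morphisms $U2(R)\to A$ onto the compatible maps $R\to A$.

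\begin{prop}\label{prop:compatible}
A linear map $f:R\to A$ is compatible if and only if its extension $\hat f:T(R)\to(A,\cdot)$ preserves the product $*$.
\end{prop}

\begin{proof}
Since $\hat f=\nu\circ Tf$, the second condition says that $\hat f\circ\mu=\mt\circ(Tf\t Tf)$. By Lemma \ref{lemma:cumulant}(b) the cumulants of the two sides are $f\circ M$ and $\Mt\circ(Tf\t Tf)$. Two maps agree if and only if their cumulants do.
\end{proof}

\begin{cor}\label{cor:U2}
For any $\Bi$-algebra $R$, exactly one coproduct makes $U2(R)$ a 2-associative bialgebra in which $j(R)$ is primitive. For this coproduct $\hat\jmath:T(R)\to U2(R)$ is an isomorphism of 2-associative bialgebras.
\end{cor}

\begin{proof}
By Proposition \ref{prop:compatible}, restriction to $R$ is a bijection from the 2-associative morphisms $T(R)\to A$ onto the compatible maps $R\to A$. So $T(R)$ has the universal property of $U2(R)$, and $\hat\jmath$ is an isomorphism of 2-associative algebras. Transporting deconcatenation along $\hat\jmath$ gives a coproduct as required. There is no other one, since any such coproduct makes the bijection $\hat\jmath$ a coalgebra morphism, by Corollary \ref{cor:tensor}(b).
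\end{proof}

By uniqueness, this is the coproduct which $U2(R)$ carries in \cite{LR}.

\section{The main theorem}\label{S:main}
We now state the theorem of Loday and Ronco with all its structures made explicit, and prove it.

\begin{thm}\label{thm:main}
Let $(\HH,*,\DD)$ be a bialgebra over a field $K$, and let $R:=\Prim\HH$. These three conditions are equivalent:

\noindent{\rm (a)} for some product $\cdot$, $(\HH,*,\cdot,\DD)$ is a connected 2-associative bialgebra,

\noindent{\rm (b)} for some product $\cdot$ and some $\Bi$-structure on $R$, $(\HH,*,\cdot,\DD)$ is a 2-associative bialgebra isomorphic to $U2(R)$,

\noindent{\rm (c)} $\HH$ is cofree among connected coalgebras.

Moreover, for every product $\cdot$ as in {\rm (a)}, the operations $\Mt_{pq}$ of $\HH$ restrict to a $\Bi$-structure on $R$, and the inclusion of $R$ extends to an isomorphism of 2-associative bialgebras $U2(R)\to\HH$.
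\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b), together with the last assertion. Let $i:R\to\HH$ be the inclusion. By Theorem \ref{thm:infinitesimal}, $\hat\imath:T(R)\to\HH$ is an isomorphism for $\cdot$ and $\DD$. Pull the product $*$ back to $T(R)$. By Lemma \ref{lemma:B} it comes from a $\Bi$-structure $M$ on $R$. By construction $\hat\imath$ preserves $*$, so $i$ is compatible by Proposition \ref{prop:compatible}. This means that $M$ is the restriction of $\Mt$. Finally, Corollary \ref{cor:U2} gives isomorphisms of 2-associative bialgebras
$$U2(R)\ \stackrel{\hat\jmath}{\longleftarrow}\ T(R)\ \stackrel{\hat\imath}{\longrightarrow}\ \HH .$$

\noindent (b) $\Rightarrow$ (c). The coalgebra $U2(R)$ is isomorphic to $T(R)$ by Corollary \ref{cor:U2}.

\noindent (c) $\Rightarrow$ (a). Identify the coalgebra $\HH$ with $T(R)$. The unit $u$ of $\HH$ satisfies $\DD(u)=u\t u$ and $c(u)=1$. Comparing top degrees shows that $u$ is the empty word. By \ref{def:ui}, concatenation is then a product as in (a).
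\end{proof}

\subsection{Remark}\label{rem:functor}
We never needed to know that $(A,\Mt)$ is a $\Bi$-algebra for every 2-associative algebra $A$ (\cite[Proposition 3.4]{LR}). This fact, which makes $U2$ a left adjoint, also follows from naturality. The argument is a form of the twisting argument of \cite[Theorem 3.1.2]{GRT}.

Condition (\ref{unit}) was checked in \ref{def:2as}. Let $\mu:T(A)^{\t 2}\to T(A)$ be the coalgebra morphism with cumulant $\Mt$. Then $\kk(\nu\circ\mu)=\Mt$, so $\nu\circ\mu=\mt$. Hence $\mt\circ(\mu\t\Id)$ and $\mt\circ(\Id\t\mu)$ both send $x\t y\t z$ to $\nu(x)*\nu(y)*\nu(z)$. Taking cumulants gives $\Mt\circ(\mu\t\Id)=\Mt\circ(\Id\t\mu)$, which is (\ref{assoc}).

\section{Conclusion}\label{S:conclusion}
We end by listing what has been saved.

The shortest earlier proof that we know of is obtained by combining two sources. The paper \cite{GRT} treats the enveloping algebra, in the more general differential graded setting, and quotes Theorem \ref{thm:infinitesimal} from \cite{LR}. That theorem can be proved by studying $e$, as in \cite[2.5]{LR} and \cite[Lemma 4]{F}, or by checking in turn that $F$ is comultiplicative, injective and surjective (cf.~\cite[Proposition 9.1]{FP}). In these proofs each step has an argument of its own:

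\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{3.3cm}|p{4.9cm}|p{2.9cm}}
step & earlier argument & here\\
\hline
$T(V)$ is cofree & standard direct verification & (\ref{key}) for $\HH=T(V)$\\
$F$ is comultiplicative & induction on the length \cite{F,GRT} & (\ref{key}) for $g=F$\\
$e$ has primitive values & induction on the filtration \cite{LR}, or a new product on $\HH\t\HH$ \cite{F} & (\ref{key}) for $g=\Id$\\
$e$ vanishes on $(\ker c)^2$ & induction on the filtration \cite{LR}, or a new coproduct on $\HH\t\HH$ \cite{F} & not needed\\
\hline
$\Mt$ satisfies (\ref{assoc}) on any $A$ & induction on the arity \cite{LR}, or twisting of a quasi-shuffle product \cite{GRT} & not needed\\
$R\to T(R)$ is compatible & induction on the arity \cite{LR,GRT} & naturality (\ref{prop:compatible})
\end{tabular}
\end{center}
\medskip

In the present proof the unital infinitesimal relation is applied once, to obtain (\ref{key}). The only inductions are the routine ones of \ref{connected} and \ref{convolution}, which make the geometric series locally finite.

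\end{document}
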